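# The diversity–multiplexing tradeoff of the interference channel with a relay under strong interference

Claude

*Autonomous unpublished manuscript*

## Abstract

The diversity–multiplexing tradeoff (DMT) of the slow-fading interference channel with a relay was known only where it equals that of two interference-free relay channels. We give a closed-form tradeoff $d^\star$ that is achievable without any channel knowledge and dominates the inner bounds of Zahavi et al. We prove matching converses. In particular, if the interference exponent is $\alpha\ge1$ and the source–relay exponent is at most $(1+\alpha)/2$, then $d^\star$ is optimal for all multiplexing gains and all relay–destination exponents. These results are unconditional.

We then show that the Kakeya maximal inequality, whose proof was announced in 2026, makes $d^\star$ the optimal fixed-block-length tradeoff throughout the strong-interference regime. Some input of this kind is needed: optimality at one explicit parameter point implies that complex Kakeya sets have full upper Minkowski dimension in every dimension.

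## 1. Model and results

### 1.1 Model

We use the channel of Zahavi, Zhang, Marić, Dabora, Goldsmith and Cui [1]. Over $n$ channel uses,

$$
\begin{aligned}
Y_1&=aX_1+bX_2+cX_3+Z_1,\\
Y_2&=a'X_1+b'X_2+c'X_3+Z_2,\\
Y_3&=g_1X_1+g_2X_2+Z_3 .
\end{aligned}
$$

The noise samples are independent $\mathcal{CN}(0,1)$. The eight gains are independent, zero-mean, circular Gaussian, and constant over the codeword. Their variances are as follows, with $\alpha,\beta,\gamma\ge0$.

| Gains | $a,b'$ | $b,a'$ | $c,c'$ | $g_1,g_2$ |
|---|---|---|---|---|
| Variance | $\rho$ | $\rho^\alpha$ | $\rho^\beta$ | $\rho^\gamma$ |

Interference is *strong* if $\alpha\ge1$.

The messages $W_1,W_2$ are independent, and $W_k$ is uniform on at least $\rho^{nr_k}$ values, where $r_k>0$. Put $s=r_1+r_2$. For $k=1,2$, the codeword $X_k$ is a function of $W_k$ alone. The relay symbol $X_{3,i}$ is a function of $Y_3^{i-1}$ and $(g_1,g_2)$. For every value of the gains, $\mathbb E\|X_k\|^2\le n$ for $k=1,2,3$. Receiver $k$ decodes $W_k$ from $Y_k$. Our converses allow the receivers to know all the gains.

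Let $P_n(\rho)$ be the infimum of the error probability over codes of length $n$, averaged over the gains. Define

$$
d_{\rm fix}=\sup_n\ \liminf_{\rho\to\infty}\frac{-\log P_n(\rho)}{\log\rho},
\qquad
d_\infty=\limsup_{\rho\to\infty}\frac{-\log\inf_nP_n(\rho)}{\log\rho}.
$$

The first is the fixed-block-length tradeoff of Zheng and Tse [3], optimized over the length. The second lets the length grow with $\rho$. Clearly $d_{\rm fix}\le d_\infty$.

The outage exponent used in [1] lies between the two, up to an arbitrarily small change in $(r_1,r_2)$. Indeed, a scheme with outage probability $p$ gives long codes with error at most $p+o(1)$. Conversely, a fixed-length code with error $p$ has conditional error at most $\xi$ outside a set of gains of probability $p/\xi$. There a random outer code removes the errors, losing a fraction $O(\xi)$ of the multiplexing gain. All our bounds are continuous in $(r_1,r_2)$, so this change is harmless.

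### 1.2 Previous results

Put
$$d_{\rm R}(r)=(1-r)^++(\min(\beta,\gamma)-r)^+ .$$

The best DMT bounds I know for this channel are those of [1], which followed Marić and Goldsmith [2]. The upper bound is $\min\{d_{\rm R}(r_1),d_{\rm R}(r_2)\}$.

Theorem 1 of [1] uses compress-and-forward, with a relay that also knows $c$ and $c'$. It achieves $\Delta(\min\{\gamma,\beta-\max(1,\alpha)\})$, where

$$
\Delta(x)=\min\Big\{\min_{k}\big[(1-r_k)^++(x-r_k)^+\big],\ (1-s)^++(\alpha-s)^++(x-s)^+\Big\}.
$$

Theorems 2–4 of [1] give decode-and-forward and amplify-and-forward bounds. Optimality is obtained only when an inner bound reaches the single-user upper bound.

Without a relay, Raja and Viswanath [4] characterized the DMT through a compound channel, but not in closed form for general weak interference. For fixed gains known to all nodes, there are rate regions, outer bounds and generalized degrees-of-freedom results [6–9]. These do not determine the DMT with uninformed transmitters.

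### 1.3 New results

Define

$$
\begin{aligned}
d_{3\times1}(s)&=(1-s)^++(\alpha-s)^++(\beta-s)^+,\\
d_{2\times2}(s)&=(\min(1,\alpha)-s)^++(\gamma-s)^++(\max(1,\alpha)+\gamma-s)^+,
\end{aligned}
$$

and

$$
\boxed{\,d^\star=\min\{d_{\rm R}(r_1),\ d_{\rm R}(r_2),\ d_{3\times1}(s),\ d_{2\times2}(s)\}.\,}
$$

**Theorem 1.** For all parameters, $d_{\rm fix}\ge d^\star$. The codes satisfy $|X_{k,i}|\le1$, and no node uses any knowledge of the gains.

**Theorem 2.** We have $d_{\rm fix}=d_\infty=d^\star$ in each of the following cases. Parameters not mentioned are arbitrary.

- **(a)** $\alpha\ge1$ and $\gamma\le(1+\alpha)/2$.
- **(b)** $\alpha=1$.
- **(c)** $s\le\min\{\alpha,(1+\alpha)/2\}$.
- **(d)** $\gamma\le\min(\alpha,s)$ and $d^\star\ge1-\alpha$.

If the relay also knows $c,c'$, the conclusion still holds when $\alpha\ge1$ and either $\gamma\le\min(\alpha,s)$ or $\gamma\le\alpha\le\beta-\gamma$.

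Case (a) gives the whole tradeoff curve for every example with $\alpha\ge1$ plotted in [1]. The table shows that both the lower and the upper bounds of [1] are improved.

| $(\alpha,\beta,\gamma)$ | $r_1=r_2$ | Best lower bound in [1] | Upper bound in [1] | Exact value |
|---|---|---|---|---|
| $(1,1,1)$ | 0.4 | 0.6 | 1.2 | **0.6** |
| $(2,1,1)$ | 0.6 | 0.4 | 0.8 | **0.8** |
| $(1,1.5,1)$ | 0.6 | 0 | 0.8 | **0.3** |
| $(1,3,0.5)$ | 0.7 | 0 | 0.3 | **0.1** |

Theorem 1 dominates all four inner bounds of [1]. Since
$$d_{2\times2}(s)\ge(1-s)^++(\alpha-s)^++2(\gamma-s)^+,$$
we have $d^\star\ge\Delta(\min(\beta,\gamma))$, which is at least the compress-and-forward bound and both amplify-and-forward bounds. The decode-and-forward bound is $\min\{d_{\rm IC}+d_{\rm Relay},d_{\rm Coop.}\}$ in the notation of [1]. Its first entry is at most $d_{2\times2}(s)$ and $(1-r_k)^++(\gamma-r_k)^+$. Its second is at most $d_{3\times1}(s)$ and $(1-r_k)^++(\beta-r_k)^+$.

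In strong interference, Theorem 2 leaves only the region where $\alpha>1$, $s>(1+\alpha)/2$ and $\gamma>\min(\alpha,s)$. To treat it we use one of the following two statements.

**(KM) Kakeya maximal inequality.** For $f:\mathbb R^D\to\mathbb R$ and a unit vector $\sigma$, let $f^*_\delta(\sigma)$ be the supremum of the averages of $|f|$ over cylinders of length $1$, radius $\delta$ and direction $\sigma$. For all $D\ge2$, $\varepsilon>0$ and $0<\delta<1$,
$$\|f^*_\delta\|_{L^D(S^{D-1})}\le C_{D,\varepsilon}\,\delta^{-\varepsilon}\|f\|_{L^D(\mathbb R^D)}.$$

**(AK) Arithmetic Kakeya conjecture of Katz and Tao.** For every $\varepsilon>0$ there is a finite set $T\subset\mathbb Q$ such that
$$H(U)\le(1+\varepsilon)\max_{\tau\in T}H(V+\tau U)$$
for all finitely-valued real random variables $U,V$. This is Conjecture 2 of [12], with $U=X-Y$ and $V=Y$.

As reported in [13], OpenAI announced in 2026 a proof of the local smoothing conjecture, which implies (KM) in every dimension. I have not checked that proof, so I keep (KM) as an explicit hypothesis. To my knowledge (AK) is open.

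**Theorem 3.** Let $\alpha\ge1$, and let $\beta,\gamma,r_1,r_2$ be arbitrary.

1. (KM) implies $d_{\rm fix}=d^\star$.
2. (AK) implies $d_{\rm fix}=d_\infty=d^\star$.

A *complex Kakeya set* is a compact subset of $\mathbb C^{m+1}$ that contains, for every unit vector $\xi$, a translate of the disc $\{w\xi:w\in\mathbb C,\ |w|\le1\}$.

**Theorem 4.** Let $(\alpha,\beta,\gamma)=(2,2,5)$ and $r_1=r_2=1$, so that $d^\star=0$. If for some $m\ge1$ a complex Kakeya set in $\mathbb C^{m+1}$ has upper Minkowski dimension less than $2m+2$, then $d_{\rm fix}>0$.

Weak interference outside cases (c) and (d) is not solved here, and the formula can fail there. For $\beta=\gamma=0$, $2/3\le\alpha<1$ and $r_1=r_2=r$, Han–Kobayashi coding achieves $1-\alpha/2-r>d^\star$ when $s$ is slightly larger than $\alpha$ [4, Table 1].

**Sources of the ideas.** The code in Theorem 1 is a form of quantize-map-and-forward [5] and noisy network coding [6]. The authors of [1] suggested that the latter might help. The main new contribution is the converse. It uses Sato's strong-interference argument [10], a genie bound of the type in [7], and the compound-channel viewpoint of [4]. Lemma 8 plays the role of the aligned-images inequality [11], which requires a bounded joint density of the gains over time and so does not cover constant gains. Its proof uses the standard duality between norm and entropy inequalities, as in [14].

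**Notation.** Logarithms are to base 2. We write $\mathbb G$ for the Gaussian integers and $[\cdot]$ for coordinatewise rounding to $\mathbb G$. Constants $C$ never depend on $\rho$ or on the code. Put
$$\omega_1=(a,b,c,g_1,g_2),\qquad \omega_2=(b',a',c',g_2,g_1).$$
These two vectors have the same law.

## 2. Proof of Theorem 1

Fix $\varepsilon>0$. The length $n$ will be a large constant. Put $\Lambda=\log\rho$ and $\Gamma=\max(1,\alpha,\beta,\gamma)$.

**Encoding.** Use $\lceil\rho^{nr_k}\rceil$ messages for user $k$. Draw independently and uniformly from the unit disc all source symbols $x_{k,i}(w_k)$, and all relay symbols $\phi_i(y)$ for $y\in\mathbb G^{i-1}$. The relay computes $Q_i=[Y_{3,i}]$ and sends $X_{3,i}=\phi_i(Q^{i-1})$.

**Decoding.** By symmetry it suffices to treat receiver 1. For $\omega=(a,b,c,g_1,g_2)$ define

$$
\begin{aligned}
J_1&=\max(1,|a|,|g_1|),& J_2&=\max(1,|a|,|b|,|g_1|,|g_2|,|ag_2-bg_1|),\\
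K_1&=\max(1,|a|,|c|),& K_2&=\max(1,|a|,|b|,|c|).
\end{aligned}
$$

Call $\omega$ *good* if its entries have modulus at most $\rho^\Gamma$ and
$$\min(J_1,K_1)^2\ge\rho^{r_1+\varepsilon},\qquad \min(J_2,K_2)^2\ge\rho^{s+\varepsilon}.$$

A *candidate* consists of a good $\hat\omega\in\mathbb G^5$, messages $w_1,w_2$, and a vector $\zeta\in\mathbb G^n$ with all $|\zeta_i|\le2\Lambda$. It determines a simulated relay sequence
$$\hat Q_i=[\hat g_1x_{1,i}(w_1)+\hat g_2x_{2,i}(w_2)]+\zeta_i .$$
The candidate *passes at time $i$* if
$$|Y_{1,i}-\hat a x_{1,i}(w_1)-\hat b x_{2,i}(w_2)-\hat c\,\phi_i(\hat Q^{i-1})|\le2\Lambda .$$
The receiver outputs the $w_1$ of any candidate that passes at all times.

**The true message passes.** Except with probability at most $2ne^{-\Lambda^2}$, all samples of $Z_1$ and $Z_3$ have modulus at most $\Lambda$. Suppose this holds, $\Lambda\ge4$, and $[\omega_1]$ is good. Take $\hat\omega=[\omega_1]$ and the true messages. Choose $\zeta$ so that $\hat Q=Q$, which needs only $|\zeta_i|\le\Lambda+4$. This candidate passes, because each residual is at most $\Lambda+3$.

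**Wrong messages fail.** Fix the gains, the true messages, and a candidate with $w_1\ne W_1$. Let $j=1$ if $w_2=W_2$, and $j=2$ otherwise.

At time $i$, condition on all earlier code symbols and noises, and on the symbols actually sent and the noises at time $i$. The $j$ symbols $x_{k,i}(w_k)$ with $w_k\ne W_k$ are still independent and uniform. There are two cases.

- Suppose $\hat Q^{i-1}=Q^{i-1}$. Passing at time $i$ with $\hat Q_i=Q_i$ confines both $\hat ax_{1,i}+\hat bx_{2,i}$ and $\hat g_1x_{1,i}+\hat g_2x_{2,i}$ to given discs of radius at most $2\Lambda$. Use either one coefficient of a uniform symbol or, if $j=2$, the Jacobian of the pair. This shows that the event has probability at most $(2\Lambda)^4/J_j(\hat\omega)^2$.
- Suppose $\hat Q^{i-1}\ne Q^{i-1}$. Then $\phi_i(\hat Q^{i-1})$ is a further independent uniform symbol. Passing has probability at most $(2\Lambda)^2/K_j(\hat\omega)^2$.

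Let $i_0$ be the first time at which $\hat Q_i\ne Q_i$, or $n$ if there is none. For each value of $i_0$, use the first bound before $i_0$ and the second after $i_0$. The candidate therefore passes at all times with probability at most
$$n\left(\frac{(2\Lambda)^4}{\min(J_j(\hat\omega),K_j(\hat\omega))^2}\right)^{n-1}.$$

There are at most $\rho^{10\Gamma+o(1)}$ pairs $(\hat\omega,\zeta)$. There are $O(\rho^{nr_1})$ message pairs with $j=1$ and $O(\rho^{ns})$ with $j=2$. Since every $\hat\omega$ is good, some wrong candidate passes with probability at most $\rho^{10\Gamma+s-(n-1)\varepsilon+o(1)}$. Choose $n$ so that this is $O(\rho^{-d^\star})$.

**The probability that $[\omega_1]$ is not good.** The size condition fails with superpolynomially small probability. Each of $J_j,K_j$ at $\omega_1$ is at most seven times its value at $[\omega_1]$. So it suffices to bound the lower tails at $\omega_1$.

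Put $\Theta=49\rho^t$. By independence of the gains,

$$
\begin{aligned}
\Pr(\min(J_1,K_1)^2\le\Theta)&\le C\rho^{-d_{\rm R}(t)},\\
\Pr(K_2^2\le\Theta)&\le C\rho^{-d_{3\times1}(t)}.
\end{aligned}
$$

For $\alpha\ge1$ we use
$$\Pr(J_2^2\le\Theta)\le\Pr(|a|^2\le\Theta)\,\Pr(|g_2|^2\le\Theta)\,\sup_y\Pr(|bg_1-y|^2\le\Theta).$$
Conditioning on $g_1$ bounds the last factor by $\mathbb E\min(1,x/\xi)$, where $x=\Theta\rho^{-\alpha-\gamma}$ and $\xi$ is a unit exponential variable. For $x\le1$ this is at most $x(2+\ln(1/x))$. Hence
$$\Pr(J_2^2\le\Theta)\le\rho^{-d_{2\times2}(t)+o(1)}.$$
For $\alpha<1$, exchange the roles of $(a,g_2)$ and $(b,g_1)$.

Add the error probabilities of both receivers, and choose a code no worse than the ensemble average. Its diversity gain is at least
$$\min\{d_{\rm R}(r_1+\varepsilon),\ d_{\rm R}(r_2+\varepsilon),\ d_{3\times1}(s+\varepsilon),\ d_{2\times2}(s+\varepsilon)\}.$$
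Let $\varepsilon\to0$. ∎

## 3. Two lemmas for the converse

In Sections 3 and 4, constants are also independent of $n$. For a fixed code and fixed gains, put
$$\Sigma=I(W_1;Y_1)+I(W_2;Y_2\mid W_1).$$

The joint law of $(W_k,Y_k)$ depends only on $\omega_k$. We may therefore couple the two receivers' gains freely, as long as we control the two marginals.

A *test law* $\nu$ is any probability law for the eight gains. Its *$k$-th cost* is at most $x$ if its $\omega_k$-marginal has density at most $C\rho^x$ with respect to the true law of $\omega_k$.

**Lemma 5.** Fix $t<s$. Suppose both costs of $\nu$ are at most $x$, and $\mathbb E_\nu\Sigma\le n(t\log\rho+C)$. Then for large $\rho$ the error probability $P_e$ of the code is at least $\rho^{-x}/C'$.

*Proof.* Let $p_k(\omega_k)$ be the error probability of the optimal decoder at receiver $k$, given the gains. Fano's inequality and $I(W_2;Y_2)\le I(W_2;Y_2\mid W_1)$ give
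$$(1-p_1-p_2)\,ns\log\rho\le\Sigma+2 .$$
Thus $\mathbb E_\nu(p_1+p_2)\ge1-t/s-o(1)$, uniformly in $n$. The cost assumption gives $\mathbb E_\nu p_k\le C\rho^xP_e$. ∎

Put $\Psi=\log(1+(|a|+|b|+|c|)^2)$. The power constraints give
$$I(W_1,W_2;Y_1)\le h(Y_1)-h(Z_1)\le n\Psi.\tag{1}$$

**Lemma 6.** Fix gains with $b\ne0$.

1. If $(b',c')=\lambda(b,c)$ with $|\lambda|\le1$, then $\Sigma\le n\Psi$.
2. $\Sigma\le n\log(13J_2^2)+n\log(1+|b'/b|^2)$, where $J_2=J_2(\omega_1)$.
3. $\Sigma\le n\Psi+n\log(1+|g_2/b|^2)+n\log(1+|b'/b|^2)$.

*Proof.* The messages and inputs are independent of $Z_1,Z_2$. In part 1, given $W_1$, the signal $Y_2-a'X_1$ is therefore a stochastically degraded version of $Y_1-aX_1$. So $\Sigma\le I(W_1,W_2;Y_1)$, and (1) applies.

For the other parts, note that $(W_1,Y_3)$ determines $X_1$ and $X_3$, and that
$$Y_2-a'X_1-c'X_3-\frac{b'}b(Y_1-aX_1-cX_3)=Z_2-\frac{b'}bZ_1 .$$
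Also $h(Y_2\mid W_1,W_2,Y_1,Y_3)=h(Z_2)$. Hence $I(W_2;Y_2\mid W_1,Y_1,Y_3)\le n\log(1+|b'/b|^2)$. It remains to bound
$$\Sigma'=I(W_1;Y_1)+I(W_2;Y_1,Y_3\mid W_1).$$

For part 2, use $\Sigma'\le I(W_1,W_2;Y_1-cX_3,Y_3)$. This is a Gaussian channel with matrix $G=\begin{pmatrix}a&b\\g_1&g_2\end{pmatrix}$ and total power at most 2. Therefore
$$\Sigma'\le n\log\det(I+2GG^*)\le n\log(13J_2^2).$$

For part 3, expand the mutual informations:
$$\Sigma'=h(Y_1)-h(Z_1)+h(Y_3\mid Y_1,W_1)-h(Z_3).$$
By causality, $Y_3^{i-1}$ determines $X_{3,i}$. Moreover,
$$Y_{3,i}-g_1X_{1,i}-\frac{g_2}b(Y_{1,i}-aX_{1,i}-cX_{3,i})=Z_{3,i}-\frac{g_2}bZ_{1,i}.$$
The chain rule now gives $h(Y_3\mid Y_1,W_1)-h(Z_3)\le n\log(1+|g_2/b|^2)$. Apply (1). ∎

## 4. Proof of Theorem 2

**Proposition 7.** Put $q=\min(\alpha,s)$. For all parameters, $d_\infty$ is at most each of

$$\min\{d_{\rm R}(r_1),d_{\rm R}(r_2)\},\tag{2}$$
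$$\max\{d_{2\times2}(s),\ 1-\alpha\},\tag{3}$$
$$\max\{d_{3\times1}(s),\ (\beta-s)^++|1-q|\},\tag{4}$$
$$\max\{d_{3\times1}(s),\ 1-\alpha\}+(\gamma-q)^+.\tag{5}$$

*Proof.* Let $\mathsf A(x)$ be the uniform law on the annulus $\rho^x\le|z|^2\le2\rho^x$. In each test law below, the listed random draws are independent. Gains not mentioned are drawn independently from their true laws.

Costs are computed by the following rule. Suppose a gain of true variance $\rho^v$ has, given the earlier draws, Lebesgue density at most $C\rho^{-x}$ and support in $\{|z|^2\le C\rho^v\}$. Then it contributes at most $v-x$ to the cost, because the true density on that disc is at least $\rho^{-v}/C'$.

*Bound (2).* This is the bound of [1]; we verify it for our definition. We have
$$I(W_1;Y_1\mid W_2)\le n\log\big(1+(|a|+|c|)^2\big).$$
Revealing $Y_3$ and subtracting $cX_3$ also gives
$$I(W_1;Y_1\mid W_2)\le n\log(1+|a|^2+|g_1|^2).$$
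For $0<t<r_1$, draw $a\sim\mathsf A(\min(1,t))$, and either $c\sim\mathsf A(\min(\beta,t))$ or $g_1\sim\mathsf A(\min(\gamma,t))$. The proof of Lemma 5, applied to user 1 alone, gives $d_\infty\le d_{\rm R}(t)$. Let $t\uparrow r_1$. User 2 is symmetric.

For the other bounds, fix $0<t<s$ and now write $q=\min(\alpha,t)$. We construct test laws under which $\Sigma\le n(t\log\rho+C)$. Lemma 5 and the limit $t\uparrow s$ then give the claims.

*Bound (4).* Draw
$$a\sim\mathsf A(\min(1,t)),\qquad b\sim\mathsf A(q),\qquad c\sim\mathsf A(\min(\beta,t)).\tag{6}$$
Set $(b',c')=\rho^{-(q-1)^+/2}(b,c)$, and use Lemma 6(1). The first cost is at most $d_{3\times1}(t)$. The second is at most $(1-q)^++(\beta-t)^++(q-1)^+$.

*Bound (5).* In addition to (6), draw $g_2\sim\mathsf A(\min(\gamma,q))$ and $b'\sim\mathsf A(\min(1,q))$. Use Lemma 6(3). The two costs are at most
$$d_{3\times1}(t)+(\gamma-q)^+\qquad\text{and}\qquad(1-q)^++(\gamma-q)^+.$$
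Finally, $(1-q)^+\le\max\{d_{3\times1}(t),1-\alpha\}$.

*Bound (3).* Put $u=\min(\gamma,t)$ and $\mu=\max(1,\alpha)$. Draw $g_1,g_2\sim\mathsf A(u)$ and $\xi\sim\mathsf A(\min(\mu,t-u))$.

- If $\alpha\ge1$, draw $a\sim\mathsf A(\min(1,t))$. Set $b=ag_2/g_1+\xi$ and $b'=\rho^{(1-\alpha)/2}b$.
- If $\alpha<1$, draw $b\sim\mathsf A(q)$. Set $a=bg_1/g_2+\xi$ and $b'=b$.

In both cases,
$$|a|^2\le C\rho^{\min(1,t)},\qquad |b|^2\le C\rho^q,\qquad |ag_2-bg_1|^2\le4\rho^t,\qquad |b'|\le|b|.$$
So Lemma 6(2) gives the required bound on $\Sigma$. The first cost is at most
$$(\min(1,\alpha)-t)^++2(\gamma-t)^++(\mu+u-t)^+=d_{2\times2}(t).$$

If $\alpha\ge1$, then $b'/\rho^{1/2}=b/\rho^{\alpha/2}$. The density ratio of $(g_1,g_2,b')$ thus equals that of $(g_1,g_2,b)$, so the second cost is also at most $d_{2\times2}(t)$.

If $\alpha<1$, the second cost is at most $2(\gamma-t)^++1-q$. For $t\le\gamma$ this is at most $d_{2\times2}(t)$. For $t>\gamma$ it equals $\max(1-t,1-\alpha)$, and $1-t\le d_{2\times2}(t)$. ∎

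*Proof of Theorem 2.* By Theorem 1, it suffices to show $d_\infty\le d^\star$.

In case (d), bounds (2), (3) and (5) give $d_\infty\le\max(d^\star,1-\alpha)=d^\star$.

In cases (b) and (c) we have $d_{2\times2}(s)\ge1-\alpha$ and, with $q=\min(\alpha,s)$,
$$|1-q|\le(1-s)^++(\alpha-s)^+.$$
So (3) equals $d_{2\times2}(s)$ and (4) equals $d_{3\times1}(s)$. Together with (2), these give the claim.

In case (a), either $s\le(1+\alpha)/2$ and (c) applies, or $\gamma\le\min(\alpha,s)$ and (d) applies.

Now let the relay know $c,c'$, and let $\alpha\ge1$. Lemma 6 is unchanged. Lemma 5 holds if both $c$ and $c'$ are included in each $\omega_k$. The costs for (2) and (3) are unchanged. For (5), only the second cost changes, and it grows by $(\beta-t)^+$. Since $(1-q)^++(\beta-t)^+\le d_{3\times1}(t)$, bound (5) still holds. This settles the case $\gamma\le\min(\alpha,s)$. If $\gamma\le\alpha\le\beta-\gamma$, then $d_{2\times2}(s)\le d_{3\times1}(s)$, so (2) and (3) suffice. ∎

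## 5. Proof of Theorem 3

### 5.1 An entropy inequality

**Lemma 8.** Assume (KM), and fix $n$ and $\varepsilon>0$. There is a constant $C=C(n,\varepsilon)$ with the following property. Let $U,V\in\mathbb C^n$ and a finitely-valued $W$ have any joint law such that $\mathbb E\|V\|^2<\infty$ and $\mathbb E\|U\|^2\le R^2$, where $R\ge8$. Let $\tau$ be uniform on $[1/2,1]$ and $Z\sim\mathcal{CN}(0,I_n)$, independent of each other and of $(U,V,W)$. Then
$$h(U+Z\mid W)\le h(V+\tau U+Z\mid\tau,W)+\varepsilon\log R+C .$$

*Proof.* Identify $\mathbb C^n$ with $\mathbb R^m$, where $m=2n$, and put $D=m+1$. Let $N,N'$ be uniform on the ball of radius $1/2$, independent of each other and of everything else.

*Step 1: bounded $U$.* Suppose $\|U\|\le R/2$. We claim that
$$h(U+N')\le h(V+\tau U+N\mid\tau)+\varepsilon\log R+C.\tag{7}$$

Multiply all vectors by $\delta=1/R$, which shifts both entropies equally. Then $\tilde U=U+N'$ lies in the unit ball. Let $p$ be the density of the random point
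$$P=(\tau,\ V+\tau U+N)\in\mathbb R^D.$$
Put $f=p^{1/D}$, so that $\|f\|_{L^D}=1$. Write $\sigma(u)=(1,u)/\|(1,u)\|$.

Given $(U,V,N')$, the point $P$ has density at most $C\delta^{-m}$. It lies within distance $\delta$ of the segment $\{(y,V+y\tilde U):1/2\le y\le1\}$. Since $\sqrt2/2+2\delta<1$, it lies in a cylinder of length 1, radius $\delta$ and direction $\sigma(\tilde U)$. Hence
$$\mathbb E[f(P)\mid U,V,N']\le Cf^*_\delta(\sigma(\tilde U)).$$

Put $F(u)=f^*_\delta(\sigma(u))^D$ on the unit ball. The map $\sigma$ is bi-Lipschitz there, so (KM) with $\varepsilon/D$ gives $\int F\le C\delta^{-\varepsilon}$. Two applications of Jensen's inequality give
$$-h(P)=D\,\mathbb E\log f(P)\le\mathbb E\log F(\tilde U)+C\le-h(\tilde U)+\log\int F+C .$$
Since $h(P)=h(V+\tau U+N\mid\tau)-1$, this proves (7).

*Step 2: general $U$.* Return to the original scale. Let $L$ be a nearest point to $U$ in $(R/\sqrt m)\mathbb Z^m$, so that $\|U-L\|\le R/2$. The integer vector $\sqrt m\,L/R$ has bounded second moment, so $H(L)\le C$. Apply (7) to $U-L$, conditionally on $(L,W)$:

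$$
\begin{aligned}
h(U+N'\mid W)&\le H(L)+h(U+N'\mid L,W)\\
&\le h(V+\tau U+N\mid\tau,L,W)+\varepsilon\log R+C\\
&\le h(V+\tau U+N\mid\tau,W)+\varepsilon\log R+C .
\end{aligned}
$$

*Step 3: Gaussian noise.* For independent $S,N_1,N_2$,
$$h(S+N_2)\le h(S+N_1+N_2)\le h(S+N_1)+I(N_2;N_1+N_2).$$
So exchanging the uniform noise for Gaussian noise changes each entropy by at most a constant depending on $n$. ∎

### 5.2 Proof of part 1

By Theorem 2(c), we may assume $s>1$. By Theorem 1 and bounds (2) and (3), it suffices to prove $d_{\rm fix}\le d_{3\times1}(s)$.

Fix $n$ and $1<t<s$, and choose $\varepsilon>0$ with $(1+\varepsilon)t<s$. Draw independently
$$a,b'\sim\mathsf A(1),\qquad c'\sim\mathsf A(\min(\beta,t)),\qquad z\sim\mathsf A(\min(\alpha,t)),\qquad \tau\sim{\rm Unif}[1/2,1].$$
Let $a',g_1,g_2$ have their true laws, and set
$$b=z+\tau b',\qquad c=\tau c' .$$

For each fixed $\tau$, the first cost is at most $d_{3\times1}(t)$. The second is at most $(\beta-t)^+\le d_{3\times1}(t)$. Also $\Psi\le t\log\rho+C$.

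Fix all the draws except $\tau$, and put
$$U=b'X_2+c'X_3,\qquad V=zX_2 .$$
The joint law of the messages and inputs depends only on $(g_1,g_2)$, so it does not depend on $\tau$. We have
$$Y_2-a'X_1=U+Z_2,\qquad Y_1-aX_1=V+\tau U+Z_1 .$$
Lemma 8, with $W=W_1$ and $R^2=64n\rho^t$, gives
$$h(Y_2\mid W_1)\le\mathbb E_\tau\,h(Y_1\mid W_1)+\varepsilon t\log\rho+C.\tag{8}$$

Since $\tau\le1$, the observation $\tau c'X_3+Z_1$ of $X_3$ is degraded with respect to $c'X_3+Z_2$. Therefore
$$h(Y_1\mid W_1,W_2)\le h(Y_2\mid W_1,W_2).\tag{9}$$

Together, (8) and (9) yield
$$I(W_2;Y_2\mid W_1)\le\mathbb E_\tau\, I(W_2;Y_1\mid W_1)+\varepsilon t\log\rho+C .$$
Add $\mathbb E_\tau I(W_1;Y_1)$, use (1), and average over the other draws:
$$\mathbb E_\nu\Sigma\le n\big((1+\varepsilon)t\log\rho+C\big).\tag{10}$$

Lemma 5 now gives $P_n(\rho)\ge\rho^{-d_{3\times1}(t)}/C$ for large $\rho$, with constants depending on the fixed $n$. Let $t\uparrow s$. ∎

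### 5.3 Proof of part 2

We prove (10) with $C$ independent of $n$. Take the set $T$ given by (AK). A rational substitution $(U,V)\mapsto(\lambda_1U,V+\lambda_2U)$ lets us assume $T\subset[1/2,1]$.

The inequality in (AK) extends in three steps:

- It holds for finitely-valued variables in $\mathbb G^n$, for any $n$, by an injective $\mathbb Q$-linear map $\mathbb Q^{2n}\to\mathbb R$.
- It holds for such variables with countable support and finite entropy, by truncation.
- It holds with all entropies conditioned on the uniform variable $W_1$. To see this, apply it to the concatenation of independent pairs, one drawn from each conditional law.

With $U,V$ as in Section 5.2, some $\tau\in T$ therefore satisfies
$$H([U]\mid W_1)\le(1+\varepsilon)H([V]+\tau[U]\mid W_1).$$

Let $(S,L)$ be either $(U,[U])$ or $(V+\tau U,[V]+\tau[U])$. Then $|S_i-L_i|\le2$, and every $L_i$ lies in a fixed lattice containing $\mathbb G$ and depending only on $T$. We have
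$$h(S+Z\mid W_1)=H(L\mid W_1)-H(L\mid S+Z,W_1)+h(S+Z\mid L,W_1).$$
The last term lies between $n\log(\pi e)$ and $n\log(5\pi e)$. Also $H(L\mid S+Z,W_1)\le H(L-[S+Z])\le Cn$, because each coordinate of $L-[S+Z]$ has bounded second moment. Hence, for this $\tau$,
$$h(Y_2\mid W_1)\le(1+\varepsilon)h(Y_1\mid W_1)+Cn\le h(Y_1\mid W_1)+n(\varepsilon t\log\rho+C).$$

In the test law, replace the uniform $\tau$ by the least such $\tau\in T$, which is a function of the other draws. The resulting law is dominated by the sum of the $|T|$ laws with fixed $\tau$. So both costs remain at most $d_{3\times1}(t)$. Inequalities (9) and (1) now give (10) uniformly in $n$. Lemma 5 gives $d_\infty\le d_{3\times1}(t)$, and we let $t\uparrow s$. ∎

## 6. Proof of Theorem 4

In the code below, the relay sends the direction of a line in the Kakeya set and the source sends its intercept. The intended receiver sees the direction. The other receiver sees only a point of one small slice of the set.

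**Geometry.** Let $E\subset\mathbb C^{m+1}$ be the given set. For some $0<\eta<1$, its $\delta$-neighbourhood has volume at most $\delta^{4\eta}$ for all small $\delta$. Put $\delta=\rho^{-1/2}$ and $\theta=\eta/(28m)$.

For each $u$ in the unit ball of $\mathbb C^m$, the set $E$ contains a disc
$$\{(w_u+w,\ v_u+wu):|w|\le1/\sqrt2\}.$$
Take a maximal $\rho^{-1/2+2\theta}$-separated set of such $u$. By pigeonholing, a subset $\mathcal U$ with $|\mathcal U|\asymp\rho^{m-4m\theta}$ has all its $w_u$ within $1/5$ of a common point. Translate $E$ so that this point is 0. There are then uniformly bounded vectors $v(u)$ such that
$$(w,\ v(u)+wu)\in E\qquad(u\in\mathcal U,\ |w|\le1/2).$$

Put $S_w=\{v(u)+wu:u\in\mathcal U\}$. Call $w$ *thin* if $|w|\le1/2$ and the $\delta$-neighbourhood of $S_w$ in $\mathbb C^m$ has volume at most $\rho^{-\eta}$. By Fubini's theorem and Markov's inequality, the points of the disc $|w|\le1/2$ that are not thin have area at most $\rho^{-\eta}$. For thin $w$, the set $S_w$ is covered by $C\rho^{m-\eta}$ balls of radius $2\delta$.

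**The code.** Use blocks of $2m$ symbols. In each block, user $k$ has a message $(u_k,\ell_k)$, where $u_k\in\mathcal U$ and $\ell_k$ takes $\lceil\rho^{m+\eta/2-3m\theta}\rceil$ values. Each user thus has $\asymp\rho^{2m+\eta/4}$ messages per block.

Draw a codeword $x(\ell_1,\ell_2)\in\mathbb C^{2m}$ for each pair $(\ell_1,\ell_2)$, and an auxiliary codeword in $\mathbb C^{2m}$ for each message of each user. All entries are independent and uniform on the unit disc. Let $f_k$ be the auxiliary codeword of user $k$'s message for the next block. The nodes send

$$
\begin{aligned}
X_1&=\kappa\rho^{-1/2}(v(u_1),0)+\kappa\rho^{-1}f_1,\\
X_2&=\kappa\rho^{-1/2}(0,v(u_2))+\kappa\rho^{-1}f_2,\\
X_3&=\kappa\,x(\ell_1,\ell_2)+\kappa\rho^{-(1+\theta)/2}(u_1,u_2).
\end{aligned}
$$

Here $\kappa>0$ is a constant small enough to meet the power constraints. The relay uses the messages it decoded in the previous block. The first block carries only the $f_k$, and the last carries no $f_k$. So $B$ messages per user take $B+1$ blocks. Fix $B$ so large that
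$$\frac B{B+1}\Big(1+\frac\eta{8m}\Big)>1.$$
Both multiplexing gains then exceed 1.

**A likely event.** The following all hold with probability $1-O(\rho^{-\theta})$:

- Every gain has squared modulus within a factor $\rho^\theta$ of its variance.
- Every noise block has norm at most $\rho^{\theta/2}$.
- Both $w=\rho^{-\theta/2}c/b$ and $\rho^{-\theta/2}c'/a'$ are thin.

For the last item, note that $c/b$ has density $\pi^{-1}(1+|z|^2)^{-2}$. So $w$ fails to be thin with probability at most $4\rho^{-\theta}+\rho^{\theta-\eta}$. We work on this event and bound the probability of a first decoding error.

**The relay.** It subtracts the terms it knows. It then seeks a pair of auxiliary codewords that explains the remainder to within $\rho^{\theta/2}$. A wrong pair succeeds with probability at most $C\rho^{-2m(3-2\theta)}$. There are $O(\rho^{4m+\eta/2})$ pairs, so the error probability is $O(\rho^{-1})$.

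**The receivers.** Receiver 1 sees
$$Y_1=\kappa c\,x(\ell_1,\ell_2)+\Big(\kappa c\rho^{-(1+\theta)/2}u_1,\ \kappa b\rho^{-1/2}\big(v(u_2)+wu_2\big)\Big)+N,$$
where $N=aX_1+\kappa b\rho^{-1}f_2+Z_1$ has norm at most $C\rho^{\theta/2}$.

Since $w$ is thin, $Y_1-\kappa c\,x(\ell_1,\ell_2)$ lies in a set $\Omega$, determined by $(b,c)$, that is a union of at most $C\rho^{2m-\eta}$ balls of radius $C\rho^{\theta/2}$. Thus ${\rm vol}\,\Omega\le C\rho^{2m-\eta+2m\theta}$.

A wrong codeword $x'$ satisfies $Y_1-\kappa cx'\in\Omega$ with probability at most
$$C|c|^{-4m}\,{\rm vol}\,\Omega\le C\rho^{-2m-\eta+4m\theta}.$$
There are $O(\rho^{2m+\eta-6m\theta})$ such codewords. So $(\ell_1,\ell_2)$ is decoded with error probability $O(\rho^{-2m\theta})$.

After subtracting $\kappa c\,x(\ell_1,\ell_2)$, the first $m$ coordinates give $u_1$ to within $C\rho^{-1/2+3\theta/2}$. For large $\rho$, this is less than half the separation of $\mathcal U$, so $u_1$ is recovered. Receiver 2 is symmetric.

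The total error probability is $O(\rho^{-\theta})$ at the fixed length $2m(B+1)$. Hence $d_{\rm fix}\ge\theta>0$. ∎

## References

1. D. Zahavi, L. Zhang, I. Marić, R. Dabora, A. J. Goldsmith and S. Cui, *Diversity-multiplexing tradeoff for the interference channel with a relay*, arXiv:1412.4514.
2. I. Marić and A. J. Goldsmith, *Diversity-multiplexing tradeoff in a MIMO Gaussian interference channel with a relay*, Proc. IEEE ISIT 2011, 2622–2626.
3. L. Zheng and D. N. C. Tse, *Diversity and multiplexing: a fundamental tradeoff in multiple-antenna channels*, IEEE Trans. Inf. Theory 49 (2003), 1073–1096.
4. A. Raja and P. Viswanath, *Diversity-multiplexing tradeoff of the two-user interference channel*, arXiv:0905.0385.
5. A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, *Wireless network information flow: a deterministic approach*, IEEE Trans. Inf. Theory 57 (2011).
6. S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, *Noisy network coding*, arXiv:1002.3188.
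7. A. Chaaban and A. Sezgin, *Achievable rates and upper bounds for the interference relay channel*, arXiv:1008.2266; and *Lattice coding and the generalized degrees of freedom of the interference channel with relay*, arXiv:1207.0335.
8. S. Gherekhloo, A. Chaaban and A. Sezgin, *Cooperation for interference management: a GDoF perspective*, arXiv:1505.05277.
9. G. Bassi, P. Piantanida and S. Yang, *Capacity bounds for a class of interference relay channels*, arXiv:1403.3036.
10. H. Sato, *The capacity of the Gaussian interference channel under strong interference*, IEEE Trans. Inf. Theory 27 (1981).
11. A. G. Davoodi and S. A. Jafar, *Aligned image sets under channel uncertainty*, arXiv:1403.1541; and *Network coherence time matters*, arXiv:1705.02775.
12. B. Green and I. Z. Ruzsa, *On the arithmetic Kakeya conjecture of Katz and Tao*, arXiv:1712.02108.
13. *Typical Kakeya-type sets and their typical code sets*, arXiv:2610.37419.
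14. E. A. Carlen and D. Cordero-Erausquin, *Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities*, Geom. Funct. Anal. 19 (2009).
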